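# Layers versus bends: tight bounds for drawing graphs of bounded thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every fixed $t\ge3$, drawing $n$-vertex graphs of thickness $t$ on $t$ planar layers takes $\Theta(n^{1-2/t})$ bends per edge in the worst case. This solves a problem of Durocher and Mondal. The lower bound holds even for unions of $t$ paths and any bounded number of layers. It is one end of a trade-off between layers and bends, which we determine up to polylogarithmic factors for graphs of even maximum degree. At the other end, almost all 5-regular graphs have geometric thickness $\Omega(n^{1/6})$. Hence graphs of maximum degree $\Delta$ have bounded geometric thickness exactly when $\Delta\le4$, which settles the cases left open by Barát, Matoušek and Wood.

## 1. Introduction

In a *drawing*, vertices are distinct points and edges are simple polygonal arcs that avoid all other vertices. A drawing is *on $k$ layers* if its edges are partitioned into $k$ crossing-free sets. The *thickness* of a graph is the least number of planar graphs whose union it is. Its *geometric thickness* is the least number of layers in a drawing without bends. A *simultaneous embedding* of graphs on a common vertex set consists of crossing-free drawings of them with the same vertex positions.

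### Previous results

Graphs of thickness two can be drawn on two layers with two bends per edge [5, 9]. For thickness $t\ge3$, Durocher and Mondal [7] gave drawings on $t$ layers with $2.25n+O(1)$ bends per edge, and with
$$O\big(2^{t/2}n^{1-1/\gamma}\big),\qquad \gamma=2^{\lceil (t-2)/2\rceil},$$
bends per edge. Mondal [15] obtained $O(n^{1-1/(2\gamma)})$ for $t=o(\log\log n)$.

Durocher and Mondal asked for tight lower bounds. Three paths need not have a straight-line simultaneous embedding [3], but I know of no published superconstant lower bound. The linear lower bound of Pach and Wenger [16] and the enumeration of Francke and Tóth [10] concern prescribed vertex positions.

For drawings without bends, maximum degree four gives geometric thickness at most two [6], while thickness three does not bound geometric thickness [8]. Barát, Matoušek and Wood [1] showed that, for fixed $k$, at most $n^{4n+o(n)}$ labelled graphs have geometric thickness at most $k$. For $\Delta\ge9$ they proved that some $\Delta$-regular graphs have geometric thickness $\Omega(n^{1/2-4/\Delta-\varepsilon})$. They left open whether it is bounded for $5\le\Delta\le8$. For bounded degree, $O(\sqrt n)$ layers always suffice [14].

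### New results

**Theorem 1.**

(a) There is an absolute constant $C$ such that, for all $t\ge2$, any $t$ planar graphs on the same $n$ vertices have a simultaneous embedding with at most $Cn^{1-2/t}$ bends per edge.

(b) Fix $t\ge3$ and $k$. For all large $n$ there is an $n$-vertex union of $t$ paths for which every drawing on $k$ layers has $\Omega(n^{1-2/t})$ bends per edge on average.

Part (b) is a special case of the following trade-off.

**Theorem 2.** For each $\Delta\ge5$ there is $c>0$ such that a uniformly random $\Delta$-regular graph on $n$ vertices has the following property with probability tending to 1. For all $k$ and $b$, if it has a drawing on $k$ layers with an average of $b$ bends per edge, then
$$(b+1)\,k^{2-4/\Delta}\ \ge\ c\,n^{1-4/\Delta}.\tag{1}$$
For $\Delta=2t$, the same holds for the union of $t$ independent uniformly random Hamilton paths.

Taking $b=0$ and using [6] gives the next statement.

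**Corollary 3.** For fixed $\Delta\ge5$, almost all $\Delta$-regular graphs have geometric thickness $\Omega(n^{1/2-1/(\Delta-2)})$. Graphs of maximum degree $\Delta$ have bounded geometric thickness if and only if $\Delta\le4$.

For even $\Delta$, inequality (1) is sharp up to polylogarithmic factors all the way down to a constant number of bends.

**Theorem 4.** Fix $t\ge3$ and let $1\le k\le n^{(t-2)/(2t-2)}$. Every $n$-vertex graph of maximum degree at most $2t$ can be drawn on $k(\log n)^{O(1)}$ layers with $O(n^{1-2/t}/k^{2-2/t})$ bends per edge.

We also find the correct exponent in the enumeration of [1].

**Theorem 5.** For fixed $k\ge2$, the number of graphs on $[n]$ of geometric thickness at most $k$ is $n^{2n}2^{\pm O(n)}$.

The lower bounds rest on the following idea. The count in [1] goes through the order type of the vertex set, which costs a factor $n^4$ per vertex. But a straight-line drawing on a few layers uses only $O(n)$ lines, and these offer only $O(n^2)$ cells to each vertex. The difficulty is that the lines are not fixed in advance. Section 2 shows that moving them gains only a factor $2^{O(n)}$. Section 3 uses separators to handle bends. Sections 4 and 5 give the constructions.

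Logarithms are binary. Implied constants may depend on the fixed parameters, except in Section 4, where they are absolute.

### Results we use

- **(F1)** There are $2^{O(u)}$ rooted plane triangulations with at most $u$ interior vertices [18].
- **(F2)** There is $c_0\ge 1$ such that, for every $r\ge1$, every $v$-vertex planar graph has a set of at most $c_0v/\sqrt r$ vertices whose removal leaves components with at most $r$ vertices [13].
- **(F3)** For $W\ge D\ge2$, any $W$ real polynomials of degree at most $\delta$ in $D$ variables have at most $(50\delta W/D)^D$ sign patterns [17].
- **(F4)** For fixed $\Delta$ and large $n$ with $\Delta n$ even, there are at least $(n/3\Delta)^{\Delta n/2}$ labelled $\Delta$-regular graphs on $n$ vertices; see [1].
- **(F5)** Every planar graph has a crossing-free drawing with its vertices on a line, the *spine*, such that the interior of each edge meets the spine at most once [4]. We call the resulting vertex order a *spine order*.

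## 2. The overlay lemma

Fix a triangle $\Omega$. A *mesh* is a straight-line triangulation of $\Omega$ whose only boundary vertices are the three corners. Its *size* is its number of interior vertices, and its *faces* are its open triangles. Every crossing-free straight-line graph in the interior of $\Omega$ extends to a mesh with the same interior vertices.

The *type* of a mesh is its isomorphism class as a plane triangulation, with the corners fixed. We name the vertices and faces of each type once and for all. By (F1), there are $2^{O(u)}$ types of size at most $u$.

**Lemma 6.** Fix $d$. Let $(T_i)_{i\in I}$ be types, each of size at most $N$, where $N\ge1$, and of total size at most $dn$. For each $p\in[n]$, let $I_p\subseteq I$ have at most $d$ elements.

A *table* specifies a face $f_{p,i}$ of $T_i$ for all $p\in[n]$ and $i\in I_p$. It is *realizable* if there are meshes of the given types and points $z_1,\dots,z_n$ such that $z_p\in f_{p,i}$ whenever $i\in I_p$. Then at most $N^{2n}2^{O(n)}$ tables are realizable.

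The proof combines Kirkpatrick's point-location hierarchy [12] with a chaining argument on a random sample.

**Proof.** *Step 1: coarsening.* For each realizable table, fix meshes that realize it. After a small perturbation, no mesh has three collinear vertices.

A mesh of size $u$ has $3u+3$ edges, so its interior degrees sum to at most $6u$. At least $u/2$ interior vertices therefore have degree at most 11, and among them is an independent set of at least $u/24$ vertices. Delete this set and triangulate each resulting hole by diagonals. The size drops to at most $\alpha u$, where $\alpha=23/24$.

Repeating this gives meshes $T_i^0,T_i^1,\dots$, where $T_i^0$ is the original mesh. A mesh of size zero stays unchanged. The meshes at level $j$ have total size at most $\alpha^jdn$.

A face of $T_i^{j+1}$ is a *parent* of a face of $T_i^j$ if the two coincide or lie in the same hole. Every face has at most 11 parents and at most 11 children, and it is covered by the closures of its parents.

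The *history* is the combinatorial record of all deleted vertices and inserted diagonals. It determines the types at every level and the parent relation. There are at most $\prod_j2^{O(\alpha^jn)}=2^{O(n)}$ histories. It therefore suffices to bound the set $\mathcal A$ of tables with one fixed history. Let $h$ be a level at which all meshes have size zero.

*Step 2: addresses.* A *level-$j$ address* is a pair $(p,(f_i)_{i\in I_p})$, where $f_i$ is a face of $T_i^j$. Thus a table is a set of $n$ level-0 addresses. Define parents of addresses coordinatewise, keeping $p$ fixed. An address has at most $a=11^d$ parents and at most $a$ children. These notions depend only on the history.

For $X\in\mathcal A$, let $S_j(X)$ be the set of level-$j$ addresses whose faces have a common point in the meshes chosen for $X$. Addresses with $I_p=\emptyset$ are included. Then $X\subseteq S_0(X)$.

The lines supporting the edges of at most $d$ meshes cut the plane into $O(N^2)$ cells, and each cell meets at most one face of each of these meshes. Hence
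$$|S_j(X)|\le C_1nN^2\tag{2}$$
for a constant $C_1$. Also, each address in $S_j(X)$ has a parent in $S_{j+1}(X)$. To see this, choose a point in the open intersection of its faces that lies on no edge of level $j+1$.

*Step 3: sampling.* Form $R=R_0$ by including each level-0 address independently with probability $N^{-2}$. Let $R_{j+1}$ be the set of all parents of members of $R_j$. Put
$$Q_j(X)=R_j\cap S_j(X),\qquad M_j=2^{j+2}(C_1+1)a^jn.$$
Say that $R$ *catches* $X$ if $X\subseteq R$ and $|Q_j(X)|\le M_j$ for all $j$.

Condition on $X\subseteq R$. The addresses in $X$ have at most $a^jn$ ancestors at level $j$. Any other level-$j$ address belongs to $R_j$ with probability at most $a^jN^{-2}$. By (2), the conditional expectation of $|Q_j(X)|$ is at most $(C_1+1)a^jn$. Markov's inequality and $\sum_{j\ge0}2^{-j-2}=1/2$ now give
$$\Pr(R\text{ catches }X)\ge\tfrac12N^{-2n}.\tag{3}$$

*Step 4: a fixed $R$ catches only $2^{O(n)}$ tables.* We count the possible sequences $Q_h,\dots,Q_0$ for caught tables. There is one choice for $Q_h$, namely $R_h$.

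Suppose that $Q_{j+1}$ is known. Every member of $Q_j$ has a parent in $S_{j+1}(X)$, and that parent belongs to $R_{j+1}$. So $Q_j$ is contained in the known set of at most $aM_{j+1}$ children of members of $Q_{j+1}$. To determine $Q_j$, it suffices to know which of these children lie in $S_j(X)$.

By the Tarski–Seidenberg theorem, whether at most $d$ open triangles have a common point is determined by the signs of boundedly many fixed polynomials in their coordinates. Thus $Q_j$ is determined by the signs of a known list of $W_j=C_2^{j+1}n$ polynomials of bounded degree $\delta$. Here $C_2\ge2d$ is a constant, and we pad the list if necessary. The variables are the $D_j\le2\alpha^jdn$ coordinates of the interior vertices at level $j$.

If $D_j=0$, there is one choice for $Q_j$. Otherwise we apply (F3). Since $(50\delta W_j/D)^D$ increases with $D$ for $0<D\le W_j$, the number of choices is at most
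$$\left(\frac{50\delta W_j}{2\alpha^jdn}\right)^{2\alpha^jdn}=2^{O((j+1)\alpha^jn)}.$$
The product over all $j$ is $2^{O(n)}$. Finally, a caught table is a subset of $Q_0$, which leaves at most $2^{M_0}=2^{O(n)}$ choices.

Summing (3) over $X\in\mathcal A$ gives $\frac12|\mathcal A|N^{-2n}\le2^{O(n)}$. ∎

**Proof of Theorem 5.** Place a straight-line drawing on $k$ layers inside $\Omega$, and extend each layer to a mesh of size $n$. Record the $k$ types and which of their edges belong to the graph. There are $2^{O(n)}$ choices.

For each vertex $p$, choose a point $z_p$ very close to $p$ and on no mesh edge. In each mesh, the face containing $z_p$ has $p$ as a corner. Record these faces, in at most $n^{2n}2^{O(n)}$ ways by Lemma 6. Record which corner is $p$, in at most $3^{kn}$ ways. These records determine the graph.

Conversely, the union of two Hamilton paths has geometric thickness at most two [3]. There are $(n!/2)^2$ ordered pairs of paths, and at most $2^{4n}$ pairs have the same union. ∎

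## 3. Lower bounds

The next lemma replaces a drawing with many bends by a small mesh that locates at least half of its edges approximately.

**Lemma 7.** There is a constant $C_0$ with the following property. Suppose that a matching with $m\ge1$ edges is drawn without crossings in the interior of $\Omega$, using at most $s$ segments in total. Then there are a mesh $T$ of size at most $m/2$ and a subgraph $P\subseteq T$ containing the boundary of $\Omega$ such that:

- at least $m/2$ matching edges are disjoint from $P$;
- each face of $P$ contains at most $C_0s/m$ of these edges.

**Proof.** Turn all bends into vertices, and put $\lceil s/m\rceil$ further vertices on each matching edge. Since $s\ge m$, there are at most $4s$ vertices. Extend this plane graph to a mesh $T^*$.

Apply (F2) with $r=(8c_0s/m)^2$ to the subgraph induced by the interior vertices. It gives a set $Z$ with $|Z|\le m/2$. Let $P$ be the subgraph of $T^*$ induced by $Z$ and the corners, and extend $P$ to a mesh $T$ with the same vertices. The matching edges are vertex-disjoint paths in $T^*$. At least $m/2$ of them avoid $Z$, and these are disjoint from $P$.

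Any two triangles of $T^*$ in one face of $P$ are linked by a chain of triangles in which consecutive members share an edge not in $P$. Since $P$ is induced, each such edge has an end outside $P$. Distinct vertices of a triangle are adjacent, so all vertices of $T^*$ inside this face lie in one component of $T^*-V(P)$. The face thus contains at most $r$ vertices, and hence at most $r/(s/m)=64c_0^2s/m$ matching edges. ∎

**Proposition 8.** For each $\Delta$ there is $C$ such that the following holds for all $1\le k\le n$ and real $b\ge0$. At most
$$\big(C\,n^2k^{\Delta-2}(b+1)^{\Delta/2}\big)^n$$
graphs on $[n]$ of maximum degree at most $\Delta$ can be drawn on $k$ layers with an average of at most $b$ bends per edge.

**Proof.** Take such a drawing inside $\Omega$, with $m\le\Delta n/2$ edges. Put $\beta=b+1$ and $N=\lceil n/k\rceil\le2n/k$.

Split each layer greedily into at most $2\Delta$ matchings, and split these further into matchings with at most $N$ edges. This gives at most $2\Delta k+m/N\le3\Delta k$ crossing-free matchings $E_1,E_2,\dots$. Let $s_i$ be the number of segments of $E_i$, so that $\sum_i s_i\le\beta m$.

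Set $E_{i,0}=E_i$. While $E_{i,j}$ is nonempty, apply Lemma 7 to it with $s=s_i$, obtaining $P_{ij}\subseteq T_{ij}$. Let $F_{ij}$ consist of the edges of $E_{i,j}$ that are disjoint from $P_{ij}$, and set $E_{i,j+1}=E_{i,j}\setminus F_{ij}$.

The matchings $F_{ij}$ partition the edge set. Write $m_{ij}=|F_{ij}|$. Then $T_{ij}$ has size at most $m_{ij}\le N$, and each face of $P_{ij}$ contains at most $C_0s_i/m_{ij}$ edges of $F_{ij}$. Since $|E_{i,j}|\le2^{-j}|E_i|$, we also have
$$\sum_{i,j}j\,m_{ij}=\sum_i\sum_{j\ge1}|E_{i,j}|\le m.\tag{4}$$

We encode the graph in four stages.

1. For each vertex $p$, record $I_p=\{(i,j):p\text{ is an end of an edge of }F_{ij}\}$. There are at most $(\Delta+1)^n$ choices for the sizes of these sets, and at most $(3\Delta k)^{\Delta n}$ choices for the first coordinates. By (4), the second coordinates are $2m$ nonnegative integers with sum at most $2m$, which allows at most $2^{4m}$ choices. The total is $k^{\Delta n}2^{O(n)}$. This record determines every $m_{ij}$.

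2. Record the type of each $T_{ij}$ and its subgraph $P_{ij}$. There are $\prod 2^{O(m_{ij})}=2^{O(n)}$ choices.

3. For each $p$, choose a point $z_p$ on no mesh edge that lies in the same face of $P_{ij}$ as $p$ for all $(i,j)\in I_p$. This is possible because $p$ lies on none of these graphs $P_{ij}$. Record the face of $T_{ij}$ containing $z_p$ for each $(i,j)\in I_p$. By Lemma 6 with $d=\Delta$, there are at most $(n/k)^{2n}2^{O(n)}$ choices.

4. The previous records determine which ends of edges of $F_{ij}$ lie in each face of $P_{ij}$. Record how they are paired within that face. Since $2q$ points have at most $(2q)^q$ pairings, the number of choices is at most $\prod_{i,j}(2C_0s_i/m_{ij})^{m_{ij}}$.

To bound the last product, use $x\le\lambda e^{x/\lambda}$ with $x=s_i/m_{ij}$ and $\lambda=2^j\beta$. By (4), the product is at most
$$(2C_0\beta)^m\;2^{\sum j\,m_{ij}}\;\exp\Big(\sum_{i,j}\frac{s_i}{2^j\beta}\Big)\le(4e^2C_0\beta)^m\le\beta^{\Delta n/2}2^{O(n)}.$$
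This bound does not depend on the $s_i$, so they need not be recorded. Multiplying the four bounds proves the proposition. ∎

**Proof of Theorem 2 and Theorem 1(b).** In both random models, each graph occurs with probability at most $C_3^nn^{-\Delta n/2}$ for a constant $C_3$. For regular graphs this is (F4). For paths, there are $(n!/2)^t$ tuples, and at most $2^{t^2n}$ of them have a given union, since that union has at most $tn$ edges.

Let $c\le1$. Then (1) is trivial for $k>n$. For each $k\le n$, define $b_k$ by equality in (1). If $b_k<0$, no drawing on $k$ layers violates (1). Otherwise, Proposition 8 with $b=b_k$ shows that at most $(Cc^{\Delta/2}n^{\Delta/2})^n$ graphs have such a drawing. The total probability of a violation is therefore at most $n(CC_3c^{\Delta/2})^n$, which tends to zero if $c$ is small enough. ∎

## 4. The optimal upper bound

We place each vertex $v$ at a point $(x_v,y_v)$, where $x$ and $y$ are bijections from the vertex set to $[n]$. A small perturbation keeps all layers crossing-free. So, when drawing a layer, we may ignore vertices that have no edge in it.

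A *profile* is a function $h:[n]\to\{0,\dots,n\}$. It *covers* $v$ if $y_v\le h(x_v)$. A *jump* is an $x$ with $h(x)\ne h(x+1)$.

A sequence $v_1,\dots,v_m$ of distinct vertices is *$K$-sweepable* if there are profiles $h_1\le\dots\le h_m$, each with at most $K$ jumps, such that $h_j$ covers $v_i$ exactly when $i\le j$. We also allow the two axes to be exchanged in this definition.

The next lemma is a variant of the uphill drawings of [7].

**Lemma 9.** If a spine order of a planar graph $H$ is $K$-sweepable, then $H$ has a crossing-free drawing at the given positions with $O(K+1)$ bends per edge.

**Proof.** For $x\in[n]$, set $g_j(x)=h_j(x)+j/(m+1)$, except that $g_j(x_{v_j})=y_{v_j}$. Interpolate linearly, and extend $g_j$ by constants to $[0,n+1]$. The graph of $g_j$ passes through $v_j$ and has at most $2K+4$ bends.

We have $g_1<\dots<g_m$ everywhere. At the exceptional arguments this holds because $h_{j-1}(x_{v_j})\le y_{v_j}-1$ and $h_{j+1}(x_{v_j})\ge y_{v_j}$.

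Subdivide the edges of $H$ where they meet the spine. The edges now fall into *left* and *right* edges, and no two edges on the same side have alternating ends along the spine. Give each new vertex a slight vertical translate of some $g_j$, so that the functions $g_z$ still increase strictly as $z$ runs along the spine. Place each new vertex on the graph of its function, at $x=1$.

At each vertex $z$, number its left edges as follows. First come the edges to earlier vertices, nearest first. Then come the edges to later vertices, farthest first. Start the $r$th edge along the graph of
$$g_z(x)+r\varepsilon(x_z-x),\qquad 0\le x\le x_z.$$
For small $\varepsilon>0$, these arcs avoid all other vertices and meet only at common starting vertices.

By the numbering, the pairs of ends on the line $x=0$ that must be joined span nested or disjoint intervals. Join each pair $(0,y),(0,y')$ by two segments through $(-|y-y'|,(y+y')/2)$. These connections are disjoint.

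Draw the right edges symmetrically, using the line $x=n+1$. Each edge of $H$ consists of at most four arcs and two connections. ∎

We order the vertices using a $k$-d tree [2].

**Lemma 10.** Given $d$ linear orders on a set of $s$ elements, the set can be listed so that each initial segment of each order separates at most $7s^{1-1/d}$ consecutive pairs of the list.

**Proof.** For $d=1$, sort the set. For $d\ge2$, build a binary tree of depth $\lceil\log s\rceil$ whose root is the whole set. Split each node at depth $j$ into its lower and upper halves in order number $(j\bmod d)+1$. Each leaf has at most one element. List the elements from left to right.

Fix an initial segment $S$ of one of the orders. Call a node *mixed* if it meets both $S$ and its complement. When a node is split by that order, at most one child is mixed. So depth $j$ has at most $2^{j-\lfloor j/d\rfloor}\le2\cdot2^{j(1-1/d)}$ mixed nodes.

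Distinct consecutive pairs have distinct lowest common ancestors, and the ancestor of a separated pair is mixed. Summing over $j<\log s$ gives at most $2s^{1-1/d}/(1-2^{-1/2})<7s^{1-1/d}$ separated pairs. ∎

**Proof of Theorem 1(a).** Choose a spine order for each of the $t$ graphs. By Lemma 9, it suffices to make all these orders $O(n^{1-2/t})$-sweepable. As in [3, 7], we divide the orders between the two axes.

Suppose first that $t=2d$. Let $x_v$ be the rank of $v$ in the list that Lemma 10 gives for the first $d$ orders. Define $y_v$ in the same way from the other $d$ orders. For an initial segment $S$ of one of the first $d$ orders, use the profile
$$h(x_v)=n\ \text{ if }v\in S,\qquad h(x_v)=0\ \text{ otherwise}.\tag{5}$$
It increases with $S$ and has at most $7n^{1-2/t}$ jumps. The other orders are symmetric.

Now let $t=2d+1$. We share the last order between the axes. Put $q=\lceil n^{1/t}\rceil$, and cut that order into $q^2$ consecutive, possibly empty, blocks of at most $2n^{1-2/t}$ vertices each. Name them $B_{c,r}$ in lexicographic order of $(c,r)\in[q]^2$. *Column* $c$ is $\bigcup_rB_{c,r}$, and *row* $r$ is $\bigcup_cB_{c,r}$. Each has at most $4n^{1-1/t}$ vertices.

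Define $x$ by listing the columns in order, arranging each by Lemma 10 for orders $1,\dots,d$. Define $y$ by listing the rows in order, arranging each for orders $d+1,\dots,2d$. Since $(1-1/t)(1-1/d)=1-3/t$, the profiles (5) for these $2d$ orders have at most
$$q\,(28n^{1-3/t}+1)=O(n^{1-2/t})$$
jumps.

Finally, let $S$ be an initial segment of the last order that ends in $B_{c,r}$. Let $\rho$ be the number of vertices in the rows before $r$. Define
$$h(x_v)=\begin{cases}n&\text{if $v$ is in a column before $c$},\\ y_v&\text{if }v\in S\cap B_{c,r},\\ \rho&\text{if $v$ is any other vertex of column $c$},\\ 0&\text{if $v$ is in a column after $c$}.\end{cases}$$
This profile covers exactly $S$ and increases with $S$. It has at most $2|B_{c,r}|+2=O(n^{1-2/t})$ jumps. ∎

## 5. The trade-off is sharp

We now prove Theorem 4. We give the vertices random labels such that neighbours share many bits and most other pairs share none. Hendrey, Norin, Steiner and Turcotte [11] used this idea to bound twin-width.

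**Parameters.** Round $k$ down to a power of two. Let $\ell$ be the least positive even integer with $k2^{t\ell/2}\ge n$. Put $L=2^\ell$ and $b=L^{t/2-1}/k$. The assumption on $k$ gives $b\ge1$, so $b$ is a power of two. Moreover,
$$\ell=O(\log n),\qquad b=O(n^{1-2/t}/k^{2-2/t}),\qquad n\le k^2bL.$$

By Petersen's theorem, the graph is a union of spanning subgraphs $G_1,\dots,G_t$ of maximum degree at most two. Each $G_i$ consists of paths and cycles, so it has a numbering $\pi_i:V\to[n]$ in which adjacent vertices differ by at most 2.

**Labels and positions.** Take independent uniform bits $\xi(i,r,j)$, which we call *variables*. Let $a_i(v)$ be the $\ell$-bit word whose $r$th bit is
$$\xi\big(i,r,\lfloor(\pi_i(v)+r)/\ell\rfloor\big).$$
Each variable is used by at most $\ell$ vertices. The positions where $a_i(u)$ and $a_i(v)$ use different variables form a cyclic interval of length $\min(\ell,|\pi_i(u)-\pi_i(v)|)$.

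Put $d=\lfloor t/2\rfloor$, and form the concatenations
$$X(v)=a_1(v)\cdots a_d(v),\qquad Y(v)=a_{d+1}(v)\cdots a_{2d}(v).$$
If $t$ is odd, put the first half of $a_t(v)$ in front of $X(v)$ and its second half in front of $Y(v)$. Both words then have $t\ell/2=\log(kbL)$ bits.

Fix a proper vertex colouring with $2t+1$ colours. Let $x_v$ be the rank of $v$ when vertices are sorted by colour and then by $X$, with ties broken arbitrarily. Define $y_v$ likewise using $Y$.

**Keys.** Fix $i$. We define a *key* $\kappa(v)$ that has $\log(kL)$ bits and includes all bits of $a_i(v)$. We also read keys as integers.

- If $i\le d$, delete from $X(v)$ the first $\log b$ bits that are outside $a_i(v)$.
- If $d<i\le2d$, do the same with $Y(v)$, and exchange the axes in what follows.
- If $i=t$ is odd, take $a_t(v)$ followed by the first $\log k$ bits of $a_1(v)\cdots a_d(v)$.

**Claim A.** For each colour class $C$ there are profiles $h^C_\theta$, nondecreasing in $\theta\in\mathbb Z$, that have $O(b)$ jumps, vanish outside the $x$-range of $C$, and cover exactly $\{v\in C:\kappa(v)<\theta\}$.

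*Proof.* Use the value $0$ on $C$ if $\theta\le0$, and the value $n$ if $\theta\ge kL$. Otherwise read $\theta$ as a key.

In the first two cases, the deleted bits form at most two runs. The original word thus has the form $A_1D_1A_2D_2A_3$, with key $A_1A_2A_3$. Distinguish whether the key first differs from $\theta$ in $A_1$, $A_2$ or $A_3$. This shows that the words with key below $\theta$ form at most $1+b+b$ intervals. Use (5).

In the third case, write the key as $(c,r,g)$, where $c$ and $r$ are the halves of $a_t$. Within $C$, the $x$-order refines the order by $(c,g)$, and the $y$-order refines the order by $r$. Let $\rho(s)$ count the vertices that have an earlier colour, or that lie in $C$ and have $r<s$. For $\theta=(c_0,r_0,g_0)$, give the profile the following values on $C$:

- $n$ where $c<c_0$;
- $\rho(r_0+1)$ where $c=c_0$ and $g<g_0$;
- $\rho(r_0)$ where $c=c_0$ and $g\ge g_0$;
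- $0$ where $c>c_0$.

It has $O(1)$ jumps, increases with $\theta$, and covers the required set. ∎

Write each edge as $uv$, with $u$ having the smaller colour. Call a matching in $G_i$ *aligned* if:

- all its edges join the same two colour classes $C$ and $C'$;
- they all have the same difference $\delta=\kappa(v)-\kappa(u)$;
- at most $b$ of them have any given value of $\kappa(u)$.

**Claim B.** An aligned matching can be drawn without crossings using $O(b)$ bends per edge.

*Proof.* List its edges by increasing $\kappa(u)$, writing the two ends of each edge consecutively. This is a spine order. Consider an initial segment whose last vertex belongs to an edge with $\kappa(u)=\theta$. Take the profile $h^C_\theta+h^{C'}_{\theta+\delta}$. For each of the at most $2b$ vertices $w$ of the segment that it misses, raise its value at $x_w$ to $y_w$.

The result has $O(b)$ jumps and covers exactly the required vertices of the matching. It is bounded above by $h^C_{\theta+1}+h^{C'}_{\theta+1+\delta}$, so these profiles increase with the segment. Apply Lemma 9. ∎

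**Partition into aligned matchings.** For an edge $uv$ of $G_i$, let $U$ be the set of key positions at which $u$ and $v$ use different variables. It is a union of $O(1)$ runs, so there are $\ell^{O(1)}$ possibilities for $U$. It contains at most two of the $\ell$ positions that come from $a_i$. Hence $2^{|U|}\le4k$.

Each edge shares variables with $O(\ell^2)$ other edges. Before sampling the variables, we can therefore partition $E(G_i)$ greedily into $\ell^{O(1)}$ groups, such that the edges in a group have the same end colours, have the same set $U$, and use pairwise disjoint sets of variables. In particular, each group is a matching.

Within a group, the pairs $(\kappa(u),\kappa(v))$ are independent. Each is uniform over the $kL2^{|U|}$ pairs of words that agree outside $U$. The number of edges with a given pair is thus binomial, with mean at most
$$\mu=kb\,2^{-|U|}\ge1/4.$$
There are $n^{O(1)}$ choices of $i$, group and pair. By Chernoff's inequality and a union bound, we can fix the variables so that each of these numbers is $O(\mu\log n)$, with the value of $\mu$ for its group.

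A run of length $w$ in $U$ contributes one of fewer than $2^{w+1}$ values to $\kappa(v)-\kappa(u)$. So only $O(2^{|U|})$ differences occur in a group. The edges of a group with a given difference split into
$$O(1+\mu\log n/b)=O(k2^{-|U|}\log n)$$
aligned matchings. Each group therefore needs $O(k\log n)$ layers. Summing over the groups and over $i$ gives $k(\log n)^{O(1)}$ layers, and Claim B completes the proof of Theorem 4. ∎

## 6. Remaining questions

Theorem 4 always allows some bends, so it does not show that the exponent in Corollary 3 is optimal for straight-line drawings. We also leave open whether (1) is sharp for odd $\Delta$, and whether Theorem 4 extends to all graphs of thickness $t$.
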